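\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Cen}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{Littlewood's two-circle problem and mean values on an interval of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative answer to Littlewood's two-circle problem. There is a bounded, locally Lipschitz function on the disc which is not harmonic, although at every point it equals its circular means for a whole interval of radii, and for two radii in a prescribed ratio. No $C^1$ function has these properties. For any finite number of circles there is a bounded smooth example.
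\end{abstract}

\maketitle

\section{Introduction}

The circular means of a function $u$, continuous in a planar domain $\Omega$, are
\[
M(u,x,\rho)=\frac1{2\pi}\int_0^{2\pi}u(x+\rho e^{i\varphi})\,d\varphi,\qquad 0<\rho<d(x),
\]
where $d$ is the distance from $\partial\Omega$. By the theorems of Gauss and Koebe, $u$ is harmonic if and only if, for every $x$, the set
\[
\Rad(u,x)=\{\rho\in(0,d(x))\colon M(u,x,\rho)=u(x)\}
\]
is all of $(0,d(x))$. It is an old question how much of this interval is really needed, see the survey \cite{NV}.

Volterra and Kellogg \cite{Ke} showed that one radius at each point suffices if $\Omega$ is bounded and regular and $u$ is continuous up to the boundary. Littlewood \cite{Li} asked whether one radius still suffices for a bounded continuous function on the open disc. This is the one-circle problem. In its companion, the two-circle problem, boundedness is dropped and a second circle is given:
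\begin{equation}\label{question}
\text{\emph{if $\Rad(u,x)$ has at least two elements for every $x$, must $u$ be harmonic?}}
\end{equation}
We refer to \cite{Za} for a discussion of these questions.

For means over discs, after the work of Veech \cite{Ve} and others, Hansen and Nadirashvili \cite{HN1} proved that one radius suffices for bounded continuous functions. For circles they found a counterexample \cite{HN2}, see also \cite{Ha}. On the other hand, a second circle can be a strong constraint. By Delsarte's theorem \cite{DL}, a continuous function on the plane with the mean value property for two \emph{fixed} radii is harmonic, unless their ratio is exceptional. Local two-radius theorems can be found in \cite{BG}.

We will show that the answer to \eqref{question} is negative, even for bounded functions, and that no number of circles is enough. Let $\Omega$ be any bounded planar domain which is regular for the Dirichlet problem, and let $\theta\in(0,1)$. In Theorem \ref{main} we find a bounded, locally Lipschitz, non harmonic function $u$ such that
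\[
\text{\emph{for every $x\in\Omega$, $\Rad(u,x)$ contains an open interval and a pair $\{\rho,\theta\rho\}$.}}
\]
In particular, Delsarte's theorem has no analogue with variable radii, whatever the ratio. In Theorem \ref{smooth} we obtain, for every $m$, a bounded $C^\infty$ counterexample with $m$ circles about each point. The difference in regularity between the two statements cannot be avoided: by Proposition \ref{rigid}, a $C^1$ function with an interval of radii at each point is harmonic. We know of no earlier bounded counterexample with more than one circle. We leave open the case of three or more radii whose ratios are all prescribed exactly.

The idea of carrying large values to the boundary along thinner and thinner neighbourhoods of circles goes back to \cite{HN2,Ha}. With one circle at each point, the mean value property describes the harmonic functions of a Markov chain. With several circles the problem is overdetermined. We proceed instead by building a locally finite system of point charges, each of which is the centre of a thin annulus that contains no charge and encloses total charge zero. The means of the potential over the circles in that annulus do not depend on the radius. We then truncate each logarithmic pole at the level of these means. As in the crushed ice problem \cite{RT}, it is essential that in the plane very small discs have appreciable capacity, and the construction does not extend to higher dimensions.

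\vspace{0.5cm}

\noindent The plan of the paper is the following.

Section \ref{sec:prelim} collects three elementary estimates.

In Section \ref{sec:barrier} we obtain barrier functions from the maximum principle for an extremal mean value operator.

The system of charges is built in Section \ref{sec:charges}, and the counterexamples are deduced from it in Section \ref{sec:existence}.

Section \ref{sec:rigid} deals with functions of class $C^1$.

\section*{Notations}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cp{0.75\textwidth}}
$B_\rho(x)$ & open disc of centre $x$ and radius $\rho$\\
$d(x)$ & distance of $x$ from $\partial\Omega$\\
$|F|$ & Lebesgue measure of $F$\\
$\sigma_{x,\rho}$ & uniform probability measure on $\partial B_\rho(x)$\\
$M(u,x,\rho)$ & $=\int u\,d\sigma_{x,\rho}$\\
$\Rad(u,x)$ & set of $\rho\in(0,d(x))$ such that $M(u,x,\rho)=u(x)$\\
$Pf(x)$ & $=\int f(y)\log\frac1{|x-y|}\,dy$, the logarithmic potential of $f$
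\end{tabular}

\section{Preliminaries}\label{sec:prelim}

Until the end of Section \ref{sec:existence}, $\Omega\subset\R^2$ is a bounded domain which is regular for the Dirichlet problem, for instance a simply connected one. After a dilation, we assume $\diam\Omega\le1$. We fix $m\ge1$ and numbers
\[
0<\theta_1<\dots<\theta_m<1,\qquad \theta_0=1,\qquad \alpha=\theta_1/8.
\]

\begin{definition}
A circle $\partial B_\rho(x)$, with $x\in\Omega$, is admissible if $\alpha\,d(x)\le\rho\le d(x)/2$.
\end{definition}

\begin{remark}\label{near}
If $\partial B_\rho(x)$ is admissible and $\overline B_\rho(x)$ meets a compact set $K\subset\Omega$, then $d(x)\ge\frac23\min_Kd$.
\end{remark}

The first lemma bounds the part of a circle that lies in a small disc, or in a thin annulus with a different centre.

\begin{lemma}\label{crossing}
Let $x\ne c$, $\rho>0$ and $r,t\in(0,1]$. Then
\[
\sigma_{x,\rho}\big(\overline B_t(c)\big)\le\frac t\rho,\qquad
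\sigma_{x,\rho}\big(\{y\colon \big||y-c|-r\big|\le t\}\big)\le\sqrt{\frac{t}{\rho\,|x-c|}}.
\]
\end{lemma}
\begin{proof}
If $t<\rho$, the circle meets $\overline B_t(c)$ in an arc of length at most $\pi t$. This gives the first bound. On the annulus, $|y-c|^2$ ranges over an interval of length at most $4t$. On the circle,
\[
|y-c|^2=\rho^2+|x-c|^2+2\rho|x-c|\cos\varphi
\]
for a suitable angular variable $\varphi$. Since $\cos\varphi_1-\cos\varphi_2\ge2(\varphi_2-\varphi_1)^2/\pi^2$ for $0\le\varphi_1\le\varphi_2\le\pi$, the second bound follows.
\end{proof}

Recall that $g=P(-\Delta g/2\pi)$ for every $g\in C_c^\infty(\R^2)$.

\begin{lemma}\label{potential}
Let $f$ be a bounded measurable function which vanishes outside $F\subset\Omega$. Then $2\sqrt{\pi|F|}\,\|f\|_\infty$ is an upper bound for $|Pf|$ in $\Omega$ and for $|\nabla Pf|$ in $\R^2$.
\end{lemma}
\begin{proof}
One has $|\log t|\le1/t$ for $t\le1$. Moreover $\int_F|x-y|^{-1}dy\le2\sqrt{\pi|F|}$, by comparison with the disc of area $|F|$ centred at $x$.
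\end{proof}

We will also need to replace a density by charges on very small circles. For $\delta>0$ and $c\in\delta\Z^2$, let $Q_c=c+[-\delta/2,\delta/2]^2$.

\begin{lemma}\label{discrete}
Let $f$ be bounded and measurable, with compact support in $\Omega$. Set $q_c=\int_{Q_c}f$, $\varepsilon=\delta^{240}$ and
\[
P_\delta f(x)=\sum_{c\in\delta\Z^2}q_c\log\frac1{\max\{|x-c|,\varepsilon\}}.
\]
Then $\Delta P_\delta f=-2\pi\sum_cq_c\,\sigma_{c,\varepsilon}$, and $P_\delta f\to Pf$ uniformly in $\Omega$ as $\delta\to0$.
\end{lemma}
\begin{proof}
The first assertion is the formula for the potential of a uniformly charged circle. Fix $x\in\Omega$. There are at most $25$ points $c$ with $|x-c|\le2\delta$, and each of their squares contributes $O(\delta^2|\log\delta|)$ to both $P_\delta f(x)$ and $Pf(x)$. For the other points $c$, and $y\in Q_c$, we have $\big|\log|x-y|-\log|x-c|\big|\le C\delta/|x-y|$. Hence these squares give a total error $O(\delta)$, uniformly in $x$.
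\end{proof}

\section{An extremal operator and barrier functions}\label{sec:barrier}

For $\psi\in C(\overline\Omega)$ and $x\in\Omega$ let
\[
T\psi(x)=\max_{\alpha\le t\le1/2}M(\psi,x,t\,d(x)),
\]
and put $T\psi=\psi$ on $\partial\Omega$. The operator $T$ is monotone and maps $C(\overline\Omega)$ into itself. Let $G\in C(\overline\Omega)$ solve $\Delta G=-1$ in $\Omega$, with $G=0$ on $\partial\Omega$. Then $0<G\le1/4$ in $\Omega$, and for every admissible circle
\begin{equation}\label{torsion}
M(G,x,\rho)=G(x)-\frac{\rho^2}4\le G(x)-50\gamma(x),\qquad\text{where }\ \gamma(x):=\frac{\alpha^2d(x)^2}{200}.
\end{equation}

\begin{lemma}\label{iterates}
The iterates $T^nG$ decrease to $0$ uniformly in $\overline\Omega$.
\end{lemma}
\begin{proof}
By \eqref{torsion} and monotonicity, they decrease to an upper semicontinuous function $\psi$ with $0\le\psi\le G$. Fix $x\in\Omega$, let $t_n$ realize the maximum that defines $T(T^nG)(x)$, and let $t$ be a limit point of $(t_n)$. For $j\le n$,
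\[
\psi(x)\le M(T^nG,x,t_nd(x))\le M(T^jG,x,t_nd(x)).
\]
Letting $n\to\infty$ along a subsequence, and then $j\to\infty$, we obtain $\psi(x)\le M(\psi,x,t\,d(x))$.

Suppose that $\max\psi>0$. The maximum points form a compact subset of $\Omega$, and we take $x$ to be one of largest norm. Every circle about $x$ has an arc on which $\psi<\psi(x)$, which contradicts the last inequality. Thus $\psi=0$, and Dini's theorem gives the uniform convergence.
\end{proof}

The next functions will bound the size of the successive steps of the construction. They also force these steps to approach the boundary.

\begin{proposition}\label{barrier}
There are continuous functions $a_k\colon\Omega\to[0,1]$, $k\ge0$, with the following properties, where $O_k=\{a_k>0\}$.
\begin{enumerate}
\item[(i)] $O_0=\Omega$, and every compact subset of $\Omega$ meets only finitely many of the sets $O_k$.
\item[(ii)] If $x\in O_k$ and $\partial B_\rho(x)$ is admissible, then $M(a_{k+1},x,\rho)\ge a_k(x)+50\gamma(x)$.
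\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{iterates}, for $j\ge1$ there is $n_j\ge j$ such that $T^{n_j-j}G\le2^{-j-1}$. Set
\[
\phi_k=G+\sum_{j\ge1}T^{(n_j-k)_+}G,\qquad a_k=(1-\phi_k)_+.
\]
For $j\ge k$ the $j$-th term is at most $2^{-j-1}$. Hence $\phi_k$ is continuous and $\phi_0\le3/4$. Also $\phi_k\ge\#\{j\colon n_j\le k\}\,G$, which tends to $+\infty$ locally uniformly in $\Omega$. This proves (i).

For an admissible circle,
\[
M\big(T^{(n_j-k-1)_+}G,x,\rho\big)\le T^{(n_j-k-1)_++1}G(x)\le T^{(n_j-k)_+}G(x).
\]
Together with \eqref{torsion}, this gives $M(\phi_{k+1},x,\rho)\le\phi_k(x)-50\gamma(x)$. Since $a_{k+1}\ge1-\phi_{k+1}$ in $\Omega$, and $a_k=1-\phi_k$ in $O_k$, we get (ii).
\end{proof}

\section{A system of charges}\label{sec:charges}

\begin{proposition}\label{charges}
There exist a nonempty, locally finite family of pairwise disjoint closed discs $D_c=\overline B_{\varepsilon_c}(c)$ in $\Omega$, indexed by their centres $c\in\Cen$, numbers $q_c\ne0$, intervals $I_c=[\rho_c^-,\rho_c^+]$ of positive length, and a function $V\in C(\Omega)$ with $|V|\le2$, such that the following conclusions hold.
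\begin{enumerate}
\item[(i)] $\Delta V=-2\pi\sum_{c\in\Cen}q_c\,\sigma_{c,\varepsilon_c}$ in $\Omega$.
\item[(ii)] For each $c$ the intervals $\theta_0I_c,\dots,\theta_mI_c$ are disjoint, and the circles with centre in $D_c$ and radius in one of them are admissible.
\item[(iii)] If $x\in D_c$ and $\rho\in I_c$, then $\partial B_\rho(x)$ meets none of the discs, and
\[
h_c(x):=M(V,x,\rho)
\]
does not depend on $\rho\in I_c$.
\item[(iv)] $q_c\,(h_c-V)>0$ in $D_c$.
\item[(v)] If $v\in C(\Omega)$, $|v|\le2$, and $v=V$ outside the discs, then
\[
\pm\big(M(v,x,\theta_i\rho_c^\pm)-h_c(x)\big)\ge8\gamma(c)\qquad\text{for }x\in D_c,\ i=1,\dots,m.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\Cen$ will be the union of finite sets $\Cen_k\subset\delta_k\Z^2$, $k\ge0$, which we call generations. Here $\frac12\ge\delta_0\ge\delta_1\ge\cdots$, and we write
\[
W_k=\delta_k^8,\qquad w_k=\delta_k^{120},\qquad \varepsilon_c=\delta_k^{240}\quad\text{for }c\in\Cen_k.
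\]
Each $c\in\Cen_k$ will be given a radius $r_c\in[d(c)/4,d(c)/3]$. We then set
\begin{gather*}
I_c=[r_c-w_k/2,\,r_c+w_k/2],\qquad A_c=\{y\colon\big||y-c|-r_c\big|\le w_k\},\\
E_c=\overline B_{\delta_k^3}(c)\cup\bigcup_{i=0}^m\partial B_{\theta_ir_c}(c).
\end{gather*}
Let $Z_c$ and $Z_c'$ be the closed neighbourhoods of $E_c$ of radius $3W_k$ and $6W_k$ respectively. Note that $A_c\cup D_c\subset Z_c$.

\medskip
\textit{Step 1. The inductive hypotheses.}

At the beginning of stage $k$ we have the generations $\Cen_j$, $j<k$, with their charges $q_c$ and radii $r_c$. For $j\le k$ we also have a nonempty compact set $K_j\subset O_j$, a smooth function $g_j$ and a bounded function $f_j$, both supported in the interior of $K_j$. We put $e_j=2^{-j-4}\min_{K_j}\gamma$ and assume:
\begin{enumerate}
\item[(H1)] $|g_k|\le a_k$ and $|Pf_k-g_k|\le e_k/2$ in $\Omega$. Moreover $g_0=0$, and $\supp g_j\subset\bigcup_{c\in\Cen_{j-1}}Z_c$ for $1\le j\le k$.
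\item[(H2)] For $j<k$ and $c\in\Cen_j$, the support of $f_k$ does not meet $A_c$ or $\overline B_{\delta_j^3}(c)$. It does not meet $\supp g_j$ for any $j<k$.
\item[(H3)] For every $c$ of generation less than $k$,
\[
\int_{B_{r_c}(c)}f_k+\sum_{j<k}\ \sum_{c'\in\Cen_j\cap B_{r_c}(c)}q_{c'}=0.
\]
\end{enumerate}
To start, let $K_0$ be a closed disc in $\Omega$, let $g_0=0$, and let $f_0$ be a small positive multiple of the characteristic function of a smaller concentric disc.

We now carry out stage $k$. The set $L=\bigcup_{x\in K_k}\overline B_{d(x)/2}(x)$ is compact in $\Omega$. Choose $b\in C_c^\infty(O_{k+1})$ with $0\le b\le a_{k+1}$ in $\Omega$ and $b\ge a_{k+1}-\min_{K_k}\gamma$ on $L$. By Proposition \ref{barrier},
\begin{equation}\label{room}
M(b,x,\rho)\ge a_k(x)+40\gamma(x)\quad\text{for all admissible circles with }x\in K_k.
\end{equation}
Let $K_{k+1}\subset O_{k+1}$ be a compact set with $\supp b$ in its interior.

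Only now do we choose $\delta=\delta_k$. In Steps 2--4 it is subject to finitely many smallness conditions, and $C$ denotes constants which may depend on all the objects chosen so far, but not on $\delta$. We write $W=W_k$ and $w=w_k$.

\medskip
\textit{Step 2. The discs and the radii of generation $k$.}

Let $\Cen_k$ be the set of $c\in\delta\Z^2$ such that $q_c:=\int_{Q_c}f_k\ne0$. It has at most $C\delta^{-2}$ elements, and $\Cen_0\ne\emptyset$. Put $V_k=P_\delta f_k$. By (H1) and Lemma \ref{discrete}, for $\delta$ small,
\begin{equation}\label{remainder}
|V_k-g_k|\le e_k\quad\text{in }\Omega.
\end{equation}
Also, for $\delta$ small, every square $Q_c$ that meets $\supp f_k$ lies in $K_k$ and avoids the compact sets listed in (H2). The same is then true of the discs $D_c\subset Q_c$. These discs are disjoint from each other and from the earlier ones, and
\begin{equation}\label{separation}
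|c-c'|\ge\delta_j^3\qquad\text{for }c\in\Cen_k,\ c'\in\Cen_j,\ j\le k,\ c'\neq c.
\end{equation}
Each of these squares lies entirely inside or entirely outside each earlier circle $\partial B_{r_{c'}}(c')$. Thus (H3) becomes
\begin{equation}\label{neutral}
\sum_{j\le k}\ \sum_{c'\in\Cen_j\cap B_{r_c}(c)}q_{c'}=0\qquad\text{for every $c$ of generation less than $k$.}
\end{equation}

We further require, as at all earlier stages, that
\begin{equation}\label{sum}
\sum_{c\in\Cen_k}\frac{w_k}{d(c)}\le\frac{2^{-k}}{400}.
\end{equation}
For $c\in\Cen_k$, we choose $r_c\in[d(c)/4,d(c)/3]$ so that $A_c$ meets no disc of generation at most $k$. To see that this is possible, note that a disc $D_{c'}$, $c'\in\Cen_j$, can meet $A_c$ only if $d(c')\le2d(c)$. In that case it excludes an interval of radii of length at most $4w_j\le8d(c)w_j/d(c')$. By \eqref{sum}, the excluded radii have measure at most $d(c)/25<d(c)/12$.

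We claim that, for $\delta$ small, every admissible circle $\partial B_\rho(x)$ satisfies
\begin{equation}\label{thin}
\sigma_{x,\rho}\Big(\bigcup\big\{Z_c'\colon c\in\Cen_k,\ |x-c|\ge\delta_k^3/2\big\}\Big)\le2^{-k-1}\gamma(x).
\end{equation}
Indeed, the sets $Z'_c$ lie in $L$. If the circle meets $L$, then by Remark \ref{near} both $\rho$ and $\gamma(x)$ have positive lower bounds independent of $\delta$. By Lemma \ref{crossing} the left hand side is at most $C\delta^{-2}(\delta^3+\delta^{5/2})$, and the claim follows.

Finally, by uniform continuity, we can arrange that (ii) holds for $c\in\Cen_k$, and that for $x\in D_c$, $\rho\in I_c$ and $0\le i\le m$,
\begin{equation}\label{continuity}
\begin{gathered}
\gamma(x)\le2\gamma(c),\qquad a_k(x)\le a_k(c)+\gamma(c),\\
|M(b,x,\theta_i\rho)-M(b,c,\theta_ir_c)|\le\gamma(c).
\end{gathered}
\end{equation}
All these conditions on $\delta$ are uniform with respect to the choice of the radii $r_c$.

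\medskip
\textit{Step 3. The function $g_{k+1}$.}

Fix $c\in\Cen_k$. Let $F_c$ be the union of the sets $Z_{c'}$, over all $c'\ne c$ of generation at most $k$. By mollification we find a smooth function $0\le\chi_c\le1$ which vanishes within distance $W$ of $F_c$, equals $1$ at distance at least $3W$ from $F_c$, and satisfies $|D^l\chi_c|\le CW^{-l}$ for $l=1,2$. In particular $\chi_c=1$ outside the corresponding sets $Z'_{c'}$. Fix also $\zeta\in C_c^\infty((-2,2))$, independent of $\delta$, with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$.

Define
\[
\ell_c=\sgn(q_c)\big(a_k(c)+10\gamma(c)\big),\qquad \tau_{c,0}\equiv\frac{\ell_c}{M(b,c,r_c)}.
\]
For $1\le i\le m$, let $\tau_{c,i}$ be a smooth monotone function on $\R$ such that
\[
\tau_{c,i}(t)=\frac{\ell_c\pm30\gamma(c)}{M(b,c,\theta_ir_c)}\qquad\text{if }\ \pm(t-\theta_ir_c)\ge\frac{\theta_iw}4.
\]
By \eqref{room}, $|\tau_{c,i}|\le1$ for $0\le i\le m$. We set
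\[
g_{c,i}(y)=b(y)\,\chi_c(y)\,\zeta\Big(\frac{|y-c|-\theta_ir_c}W\Big)\,\tau_{c,i}(|y-c|),\qquad
g_{k+1}=\sum_{c\in\Cen_k}\sum_{i=0}^mg_{c,i}.
\]
The support of $g_{c,i}$ lies in $Z_c\cap\supp b$, at distance at least $W$ from $F_c$. Hence, for $\delta$ small, these supports are pairwise disjoint. They also avoid the supports of $g_0,\dots,g_k$ and all the discs of generation at most $k$. In particular $|g_{k+1}|\le b\le a_{k+1}$.

\medskip
\textit{Step 4. The density $f_{k+1}$.}

Let $f_{c,i}=-\Delta g_{c,i}/2\pi$, so that $Pf_{c,i}=g_{c,i}$. We modify $f_{c,0}$ twice, first to empty the annulus $A_c$ and then to neutralize the charge it encloses. Since $\tau_{c,0}$ is constant, we have $|f_{c,0}|\le CW^{-2}$.

Take the part of the measure $f_{c,0}\,dy$ that lies in $\{\big||y-c|-r_c\big|\le2w\}$, and push it forward by the homothety of centre $c$ and ratio $1+5w/r_c$. Leave the rest unchanged, and call the resulting density $f'_{c,0}$. For $\delta$ small, no charge is moved by more than $6w$, and $\supp f'_{c,0}$ avoids $A_c$. The difference $f'_{c,0}-f_{c,0}$ is bounded by $CW^{-2}$ and vanishes outside a set of area $Cw$. By Lemma \ref{potential},
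\begin{equation}\label{move}
|P(f'_{c,0}-f_{c,0})|\le CW^{-2}w^{1/2}=C\delta^{44}\quad\text{in }\Omega.
\end{equation}

Next, by \eqref{separation} and \eqref{thin}, the set $\{\chi_c\ne1\}$ has $\sigma_{c,r_c}$-measure at most $\gamma(c)$. On the other hand $b\le1$ and $M(b,c,r_c)\ge40\gamma(c)$. So there is a point $p\in\partial B_{r_c}(c)$ with $g_{c,0}(p)\ne0$. Let $\nu=(p-c)/r_c$, and let $\Pi$ be the rectangle centred at $p$ with one side of length $w$ parallel to $\nu$ and the other of length $w^{2/3}$. Put $\Pi^\pm=\Pi\pm3w\nu$. As $w^{4/3}=o(w)$, for $\delta$ small both rectangles avoid $A_c$, with $\Pi^-$ inside $B_{r_c}(c)$ and $\Pi^+$ outside. Let
\[
\pi_c=\frac{\mathbf 1_{\Pi^-}-\mathbf 1_{\Pi^+}}{|\Pi|},\qquad
\beta_c=-\int_{B_{r_c}(c)}f'_{c,0}-\sum_{j\le k}\ \sum_{c'\in\Cen_j\cap B_{r_c}(c)}q_{c'}.
\]
We have $|\beta_c|\le CW^{-2}+\sum_{j\le k}\|f_j\|_{L^1}\le C\delta^{-16}$. The gradient bound in Lemma \ref{potential} then gives
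\begin{equation}\label{dipole}
|\beta_cP\pi_c|\le C\delta^{-16}\,w\,|\Pi|^{-1/2}=C\delta^{-16}w^{1/6}=C\delta^4.
\end{equation}

We define
\[
f_c=f'_{c,0}+\beta_c\pi_c+\sum_{i=1}^mf_{c,i},\qquad f_{k+1}=\sum_{c\in\Cen_k}f_c,
\]
and check the inductive hypotheses for $k+1$.

Summing \eqref{move} and \eqref{dipole} over $c$ gives $|Pf_{k+1}-g_{k+1}|\le C\delta^2$, which is at most $e_{k+1}/2$ for $\delta$ small. With Step 3, this proves (H1).

The support of $f_c$ lies within distance $W/2$ of $\bigcup_i\supp g_{c,i}$. Therefore, for $\delta$ small, it lies in the interior of $K_{k+1}$ and avoids both $F_c$ and $\overline B_{\delta^3}(c)$. It avoids $A_c$ by construction. This proves (H2).

Let $c'\ne c$ be of generation at most $k$. The circle $\partial B_{r_{c'}}(c')$ is contained in $F_c$, so each $g_{c,i}$ vanishes near it. By the divergence theorem, $f_{c,i}$ has zero integral over $B_{r_{c'}}(c')$. The displaced charges do not cross this circle, and $\Pi^+$ and $\Pi^-$ lie on the same side of it. Hence $\int_{B_{r_{c'}}(c')}f_c=0$. Likewise $\int_{B_{r_c}(c)}f_{c,i}=0$ for $i\ge1$. Now (H3) follows from \eqref{neutral} for the earlier generations, and from the choice of $\beta_c$ for generation $k$. Stage $k$ is complete.

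\medskip
\textit{Step 5. Conclusion.}

By Proposition \ref{barrier}(i), the family $(K_k)$ is locally finite in $\Omega$, and so is the family of discs. Put
\[
g=\sum_{k\ge0}g_k,\qquad R=\sum_{k\ge0}(V_k-g_k),\qquad V=g+R=\sum_{k\ge0}V_k.
\]
The first sum is locally finite and its terms have disjoint supports, so $|g|\le1$. By \eqref{remainder} the second sum converges uniformly, and $|R|\le1$. Thus $V$ is continuous, $|V|\le2$, and (i) follows from Lemma \ref{discrete}. Property (ii) was arranged in Step 2.

Fix $c\in\Cen_k$. The annulus $A_c$ meets no disc. For generations up to $k$ this follows from the choice of $r_c$, and for later ones from (H2). By \eqref{neutral}, the discs that it encloses have total charge zero. For $x\in D_c$ and $\rho\in I_c$, the circle $\partial B_\rho(x)$ lies in the interior of $A_c$ and encloses the same discs. By (i), the flux of $\nabla V$ across this circle vanishes, that is, $\partial_\rho M(V,x,\rho)=0$. This proves (iii).

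It remains to compute the means. The function $V_j-g_j$ is harmonic outside $K_j$. If an admissible circle has $\overline B_\rho(x)\cap K_j\ne\emptyset$, then $2e_j\le2^{-j-1}\gamma(x)$ by Remark \ref{near}. Therefore
\begin{equation}\label{almost}
|M(R,x,\rho)-R(x)|\le\gamma(x)\quad\text{for every admissible circle.}
\end{equation}
Let $x\in D_c$, and let $Y=\bigcup_{c'\ne c}Z'_{c'}$, where $c'$ now ranges over all generations. By \eqref{separation}, $|x-c'|\ge\delta_j^3/2$ whenever $c'\in\Cen_j$ and $c'\ne c$. Summing \eqref{thin} over the generations, we find
\begin{equation}\label{Y}
\sigma_{x,\rho}(Y)\le\gamma(x)\quad\text{for every admissible circle about }x.
\end{equation}

Consider one of the circles $\partial B_{\theta_i\rho_c^\pm}(x)$, $0\le i\le m$. At its points outside $Y$ we have $g=g_{c,i}=\tau b$, with $b$ the function chosen at stage $k$. Here $\tau\in[-1,1]$ is the constant given by
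\[
\tau\,M(b,c,\theta_ir_c)=
\begin{cases}
\ell_c&\text{if }i=0,\\
\ell_c\pm30\gamma(c)&\text{if }i\ge1.
\end{cases}
\]
At the remaining points $|g-\tau b|\le2$. Combining \eqref{continuity}, \eqref{almost} and \eqref{Y}, we obtain
\begin{align}
|h_c(x)-R(x)-\ell_c|&\le7\gamma(c),\label{mean0}\\
\big|M(V,x,\theta_i\rho_c^\pm)-R(x)-\big(\ell_c\pm30\gamma(c)\big)\big|&\le7\gamma(c),\qquad i\ge1.\label{meani}
\end{align}

On $D_c$ the functions $g_j$ vanish for $j<k$, by (H2), and for $j>k$, by Step 3. Hence
\[
|V(x)-R(x)|=|g_k(x)|\le a_k(c)+\gamma(c).
\]
By \eqref{mean0} and the definition of $\ell_c$, we get $\sgn(q_c)(h_c(x)-V(x))\ge2\gamma(c)$, which is (iv).

Finally, let $v$ be as in (v). On the circles under consideration, $v=V$ outside $Y$. By \eqref{Y}, the means of $v$ and $V$ differ by at most $4\gamma(x)\le8\gamma(c)$. Since $30-7-7-8=8$, conclusion (v) follows from \eqref{mean0} and \eqref{meani}.
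\end{proof}

\section{Existence of non harmonic solutions}\label{sec:existence}

We can now answer question \eqref{question}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded domain which is regular for the Dirichlet problem, and let $\theta\in(0,1)$. There is a bounded, locally Lipschitz function $u$ in $\Omega$ which is not harmonic and has the following property. For every $x\in\Omega$ there are an open interval $I(x)\subset(0,d(x)/2)$ and a radius $r(x)\in I(x)$ such that
\[
u(x)=M(u,x,\rho)\quad\text{for all }\rho\in I(x),\qquad u(x)=M(u,x,\theta r(x)).
\]
\end{theorem}

\begin{proof}
We apply Proposition \ref{charges} with any list $\theta_1,\dots,\theta_m$ that contains $\theta$. By (i) and (iii), $V$ is harmonic near the circles that define $h_c$. Hence $h_c(x)=M(V,x,\rho_c^-)$ is harmonic for $x$ in a neighbourhood of $D_c$. Clearly $|h_c|\le2$. By (i) again, the function
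\[
U_c(x)=V(x)+q_c\log^+\frac{\varepsilon_c}{|x-c|}
\]
is harmonic in a neighbourhood of $D_c$, except for a logarithmic pole at $c$. Define
\[
u=
\begin{cases}
\min\{U_c,h_c\}&\text{in }D_c,\text{ if }q_c>0,\\
\max\{U_c,h_c\}&\text{in }D_c,\text{ if }q_c<0,\\
V&\text{outside the discs.}
\end{cases}
\]
By (iv), $u=U_c$ near $\partial D_c$, while $u=h_c$ near $c$. Thus
\[
S_c=\{x\in D_c\setminus\{c\}\colon U_c(x)=h_c(x)\}
\]
is a compact subset of the interior of $D_c$. The function $u$ is locally Lipschitz, and it is harmonic outside the relatively closed set $S=\bigcup_cS_c$. In $D_c$ its values lie between those of $V$ and $h_c$, so $|u|\le2$. It is not harmonic in $\Omega$, because the flux of $\nabla u$ across $\partial D_c$ equals $-2\pi q_c\ne0$.

If $x\notin S$, all sufficiently small radii belong to $\Rad(u,x)$, and the conclusion holds at $x$.

If $x\in S_c$, then by (iii)
\[
u(x)=h_c(x)=M(V,x,\rho)=M(u,x,\rho)\qquad\text{for all }\rho\in I_c.
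\]
We take $I(x)=(\rho_c^-,\rho_c^+)$. By (v) with $v=u$,
\[
M(u,x,\theta\rho_c^-)<u(x)<M(u,x,\theta\rho_c^+),
\]
and the intermediate value theorem provides $r(x)$.
\end{proof}

If we ask only for finitely many circles, the example can be regularized.

\begin{theorem}\label{smooth}
Let $\Omega$ be as in Theorem \ref{main}, and let $m\ge1$. There is a bounded function $v\in C^\infty(\Omega)$ which is not harmonic, and such that $\Rad(v,x)$ has at least $m$ elements for every $x\in\Omega$.
\end{theorem}

\begin{proof}
Let $u$ be the function just constructed, from a list of $m$ ratios. In each disc $D_c$, replace $u$ by its convolution with a radial mollifier supported in $\overline B_{s_c}(0)$. Call the resulting function $v$.

For $s_c$ small, the closed $s_c$-neighbourhood $S_c'$ of $S_c$ lies in the interior of $D_c$, and $v=u$ in $D_c\setminus S'_c$ by the mean value property. Since $u=h_c$ on $S_c$, we can also ensure that $|v-h_c|\le\gamma(c)$ on $S_c'$. Thus $v$ is smooth, $|v|\le2$, and $v$ is harmonic outside $\bigcup_cS_c'$. It has the same nonzero flux as $u$ across each $\partial D_c$, so it is not harmonic in $\Omega$.

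If $x\notin\bigcup_cS_c'$, all small radii belong to $\Rad(v,x)$. If $x\in S'_c$, Proposition \ref{charges}(v) shows that $M(v,x,\cdot)-v(x)$ changes sign in each of the $m$ disjoint intervals $\theta_1I_c,\dots,\theta_mI_c$.
\end{proof}

\section{Solutions of class $C^1$}\label{sec:rigid}

In Theorem \ref{main}, ``locally Lipschitz'' cannot be replaced by ``$C^1$''. The reason is local, and it depends neither on boundedness nor on the dimension. In this section $M$ and $\Rad$ refer to means over spheres of $\R^N$. The last part of the proof is a removability argument of Rad\'o type, in the spirit of \cite{Kr,JL}.

\begin{proposition}\label{rigid}
Let $\Omega\subset\R^N$ be open, $N\ge2$, and let $u\in C^1(\Omega)$. If $\Rad(u,x)$ has nonempty interior for every $x\in\Omega$, then $u$ is harmonic.
\end{proposition}

\begin{proof}
Let $S$ be the set of points near which $u$ is not harmonic. It is closed in $\Omega$. Suppose that $S\ne\emptyset$. For rationals $0<s_1<s_2<s_3$, the set
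\[
\{x\in S\colon d(x)\ge s_3,\ [s_1,s_2]\subset\Rad(u,x)\}
\]
is closed, and these sets cover $S$. By Baire's theorem, one of them contains $S\cap B$, for some ball $B$ which is centred on $S$ and has radius less than $s_3-s_2$.

Let $\eta$ be a smooth radial function of integral $1$, supported in $\{s_1<|y|<s_2\}$. Put $g=u*\eta$, which is smooth in $B$. The function $\Delta\eta$ is radial, is supported in the same shell, and has integral $0$. Therefore
\[
g=u\quad\text{and}\quad\Delta g=0\qquad\text{on }S\cap B.
\]
It follows that $S\cap B$ has no interior point, since $u=g$ would be harmonic near such a point. Moreover,
\begin{equation}\label{gradients}
\nabla u=\nabla g\qquad\text{on }S\cap B.
\end{equation}
Indeed, suppose that $\nabla(u-g)\ne0$ at some $x\in S\cap B$. Near $x$, the set $S$ lies in the $C^1$ hypersurface $\{u=g\}$. By Green's formula on the two sides, a $C^1$ function which is harmonic off such a hypersurface is harmonic across it. This contradicts $x\in S$.

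Take a ball $B'$ centred on $S$, with $\overline{B'}\subset B$. Let $H$ be the harmonic function in $B'$ which equals $u$ on $\partial B'$. Then $u\not\equiv H$, and after changing the sign of $u$ we may assume that $u<H$ somewhere. Put $\varphi=H+\epsilon|x|^2$, with $\epsilon>0$ so small that
\[
\min_{\overline{B'}}(u-\varphi)<\min_{\partial B'}(u-\varphi).
\]
For all small $p\in\R^N$, the function $u(x)-\varphi(x)-p\cdot x$ attains its minimum over $\overline{B'}$ at a point $x_p$ of a fixed compact set $K\subset B'$. Outside $S$ this function has negative Laplacian, so $x_p\in S$. By \eqref{gradients}, $p=\Phi(x_p)$, where $\Phi=\nabla(g-\varphi)$ is smooth in $B'$. Hence $\Phi(S\cap K)$ contains a ball.

However, $S\cap K$ is compact and nowhere dense. The image of the critical points of $\Phi$ in $K$ is compact and, by Sard's theorem, has measure zero. The rest of $S\cap K$ is a countable union of compact nowhere dense sets, near each of which $\Phi$ is a diffeomorphism. So $\Phi(S\cap K)$ is of first category, and it cannot contain a ball. We conclude that $S=\emptyset$.
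\end{proof}

\end{document}
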